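\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=false]{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tdet}{\operatorname{tdet}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\defi}[1]{\textsf{#1}}

\title{A Short Proof That The Dimension Conjecture Implies The Jacobi Bound Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a component which violates the Jacobi bound is also a component of a system with one equation fewer. This gives a short, elementary proof that the Dimension Conjecture implies the Jacobi Bound Conjecture.
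\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a short proof of the theorem of Dupuy and Zureick-Brown \cite[Theorem 1.3]{DZB} that the Dimension Conjecture implies the Jacobi Bound Conjecture.
The proof uses transcendence degrees and one elementary fact about integer matrices, and it is written out in full in Sections~\ref{S:weights}--\ref{S:main}.

Each conjecture predicts the size of a family of solutions of ordinary differential equations from the shape of the equations.
The Dimension Conjecture says that with fewer equations than unknowns, every irreducible family of solutions which is maximal involves an arbitrary function.
The Jacobi Bound Conjecture goes back to \cite{Jacobi1865} and was made precise by Ritt \cite{Ritt1935}.
It concerns $n$ equations $u_1=\cdots=u_n=0$ in $n$ unknowns, and says that a maximal irreducible family involving no arbitrary function has at most
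\[
J(u_1,\ldots,u_n)=\max_{\rho\in S_n}\sum_{i=1}^n \ord_{x_{\rho(i)}}(u_i)
\]
constants of integration.
We use the \defi{strong convention}, in which $\ord_{x_j}(u)=-\infty$ when $u$ does not involve $x_j$.
The \defi{weak convention} uses $0$ instead. It can only increase $J$, so the weak conjecture follows from the strong one.

For the formal statements, fix a differential field $(K,\partial)$ of characteristic zero and put $R=K\lbrace x_1,\ldots,x_n\rbrace$.
A \defi{component} of a system $u_1,\ldots,u_m\in R$ is a prime $P$ minimal over the differential ideal $[u_1,\ldots,u_m]$.
Its \defi{differential dimension} $\dim^{\partial}(P)$ counts arbitrary functions, and its \defi{dimension} $\dim(P)$ counts constants of integration (see Section~\ref{S:notation}).

\begin{conjecture}[Jacobi Bound Conjecture]\label{C:jbc}
Every component $P$ of $u_1,\ldots,u_n\in R$ with $\dim^{\partial}(P)=0$ satisfies $\dim(P)\leq J(u_1,\ldots,u_n)$.
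\end{conjecture}

\begin{conjecture}[Dimension Conjecture {\cite[pg 178]{Ritt1950}}]\label{C:dc}
For $m<n$, every component $P$ of $v_1,\ldots,v_m\in R$ satisfies $\dim^{\partial}(P)\geq n-m$.
\end{conjecture}

Cohn \cite{Cohn1983} deduced the second conjecture from the first. We prove the converse in the following form.

\begin{theorem}\label{T:main}
Fix $K$ and $n$. If the Dimension Conjecture holds for $n-1$ equations in $K\lbrace x_1,\ldots,x_n\rbrace$, then the strong Jacobi Bound Conjecture holds for $n$ equations in $K\lbrace x_1,\ldots,x_n\rbrace$.
\end{theorem}

The field need not be differentially closed, as it is in \cite{DZB}.
What we actually show is unconditional: a component that violates Conjecture~\ref{C:jbc} itself violates Conjecture~\ref{C:dc} (Theorem~\ref{T:exchange}).

\subsection{Strategy of proof}

We leave the given equations alone and compare them with a second set of equations attached to $P$.
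\medskip

\noindent\underline{\emph{Weights}}:
Following Jacobi, write the bound as $\sum c_i+\sum d_j$, where $\ord_{x_j}(u_i)\leq c_i+d_j$ and $c_1\leq\cdots\leq c_n$.
Give $x_j^{(r)}$ the weight $r-d_j$, so that $u_i$ involves only derivatives of weight at most $c_i$.
\medskip

\noindent\underline{\emph{Equations for the component}}:
The prime $P$ has its own lowest equations $g_1,\ldots,g_n$, of weights $w_1\leq\cdots\leq w_n$, and $\dim(P)=\sum w_k+\sum d_j$.
It therefore suffices to show that $w_k\leq c_k$ for every $k$.
\medskip

\noindent\underline{\emph{The exchange trick}}:
If $w_k>c_k$, then $u_1,\ldots,u_k$ are all lower than $g_k$, so near $P$ they are consequences of $g_1,\ldots,g_{k-1}$.
We can then trade $k$ equations for $k-1$ and still have $P$ as a component. The Dimension Conjecture forbids this.

\begin{example}
The system $u_1=(y')^2+y$, $u_2=x'+y^{(18)}$ from the introduction of \cite{DZB} has $J=2$.
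Give $x^{(r)}$ weight $r$ and $y^{(r)}$ weight $r-17$, so that $(c_1,c_2)=(-16,1)$.
For the component on which $y'\neq0$ we can take $(g_1,g_2)=(u_1,x')$, with weights $(-16,1)$, and the dimension is $2$.
For the component $[y,x']$, on which the separant $2y'$ of $u_1$ vanishes, we can take $(g_1,g_2)=(y,x')$, with weights $(-17,1)$, and the dimension is $1$.
The proof does not need to distinguish these two situations.
\end{example}

\subsection{Earlier proofs}

The argument of \cite{DZB} extends Ritt's method \cite{Ritt1935}.
It is a double induction which rearranges the order matrix into one of two normal forms and then performs a division.
When a separant vanishes on the component, it passes to a pencil of systems and analyzes the fixed and moving components.

A much shorter proof was recently given by Li \cite[Theorems 2.1 and 3.2]{Li2026}.
Li adjoins generic parameters to the algebraic closure of $K$, couples $q$ copies of the system through an extra unknown, and constructs independent generic points on the copies.
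Applying the Dimension Conjecture in $qn+1$ variables, for arbitrarily large $q$, yields an algebraic independence theorem.
The bound then follows from Hall's theorem, the weights above, and a count with the Kolchin polynomial.
Li's theorem also covers partial differential equations, which we do not treat.

Our proof shares the weights with Li's, but replaces the independence theorem and the count by the exchange trick.
It needs no auxiliary unknowns, parameters, or change of base field, and it uses the Dimension Conjecture once, for the component we started with.

The tools surrounding the exchange trick are classical.
The weights are due to Jacobi \cite{Jacobi1865} and Egerv\'ary \cite{Egervary1931}, and rankings by these weights are Ollivier's \emph{Jacobi orderings} \cite{Ollivier2009}.
The $g_k$ are a simplified form of Ritt's characteristic sets \cite{Ritt1950}.
For linear systems, the inequalities $w_k\leq c_k$ are analogous to the minimality of the degrees in a minimal basis of polynomial vectors \cite{Forney1975}.
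Tomasovic \cite[Theorem 6.1]{Tomasovic1976} showed that the Dimension Conjecture is equivalent to the case $J=-\infty$ of the bound, and Ollivier \cite{Ollivier2010} outlined a joint approach to the two conjectures; we know these two works only through \cite{Li2026,Ollivier2009}.
We have not seen the exchange trick applied to this problem before.

\section{Background}

\subsection{Notation and Conventions}\label{S:notation}

The ring $R$ is the polynomial ring over $K$ in the \defi{derivatives} $x_j^{(r)}$, for $1\leq j\leq n$ and $r\geq0$. The \defi{order} of $x_j^{(r)}$ is $r$, and $\ord_{x_j}(u)$ is the largest order of a derivative of $x_j$ occurring in $u$.
For a differential prime $P$ we write $\kappa(P)$ for the fraction field of $R/P$.
Then $\dim(P)$ is the transcendence degree of $\kappa(P)$ over $K$, and $\dim^{\partial}(P)$ is its differential transcendence degree.
In particular, if $\dim^{\partial}(P)=0$, then $P$ contains a nonzero element of $K\lbrace x_j\rbrace$ for each $j$.

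We quote one basic fact: in characteristic zero, a prime that is minimal over a differential ideal of $R$ is a differential ideal (see \cite[Chapter I]{Ritt1950}).

A \defi{transversal} of an $n\times n$ matrix $B=(b_{i,j})$ is a sum $\sum_i b_{i,\rho(i)}$ with $\rho\in S_n$, and $\tdet(B)$ denotes the largest transversal.
Thus $J(u_1,\ldots,u_n)=\tdet(A)$ for the \defi{order matrix} $A=(\ord_{x_j}(u_i))$.

\subsection{Weighted Rankings}\label{S:rankings}

Given integers $d_1,\ldots,d_n$, put $\wt(x_j^{(r)})=r-d_j$.
The associated \defi{weighted ranking} $\prec$ orders the derivatives by weight, with ties broken by the index $j$.
Each derivative has finitely many predecessors, and $z\prec z_1$ implies $\partial z\prec\partial z_1$.

The \defi{leader} $\ell_g$ of $g\in R\setminus K$ is the highest derivative occurring in $g$, and the \defi{separant} is $s_g=\partial g/\partial \ell_g$. It is nonzero because the characteristic is zero.
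By the chain rule, for $r\geq1$,
\begin{equation}\label{E:chain}
\partial^r g=s_g\cdot\partial^r\ell_g+(\text{a polynomial in derivatives lower than }\partial^r\ell_g).
\end{equation}
So $\partial^r g$ has leader $\partial^r\ell_g$ and separant $s_g$.

\section{Jacobi's Weights}\label{S:weights}

We include the standard longest-path proof of the following lemma.
Its first step is called Ritt's cycle trick in \cite[Section 4]{DZB}.

\begin{lemma}[Jacobi, Egerv\'ary]\label{L:weights}
For every $n\times n$ integer matrix $B$ there are integers $c_1,\ldots,c_n$ and $d_1,\ldots,d_n$ with $b_{i,j}\leq c_i+d_j$ for all $i,j$ and $\sum c_i+\sum d_j=\tdet(B)$.
\end{lemma}
\begin{proof}
Permute the rows so that $\tdet(B)=\sum b_{i,i}$.
In the complete directed graph on $\lbrace1,\ldots,n\rbrace$, give the arrow $i\to j$ the length $b_{i,j}-b_{i,i}$.
A cycle of positive length would give a transversal larger than the diagonal, so deleting a cycle from a walk never decreases its length.
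Hence the walks ending at $j$ have a maximal length $d_j$.
Appending the arrow $i\to j$ to a longest walk ending at $i$ shows that $d_i+b_{i,j}-b_{i,i}\leq d_j$.
Take $c_i=b_{i,i}-d_i$.
\end{proof}

\section{Equations For A Component}\label{S:equations}

Any characteristic set of $P$ has the two properties below. They are all we need, and they can be proved directly, without the division algorithm.

\begin{proposition}\label{P:equations}
Fix a weighted ranking, and let $P\subset R$ be a differential prime with $\dim^{\partial}(P)=0$.
There are $g_1,\ldots,g_n\in P$, whose leaders $\ell_1\prec\cdots\prec\ell_n$ consist of one derivative of each variable, with the following properties.
\begin{enumerate}
\item\label{I:dim} The sum of the orders of $\ell_1,\ldots,\ell_n$ is $\dim(P)$.
\item\label{I:low} Let $1\leq k\leq n$. If a differential prime $Q\subset P$ contains $g_1,\ldots,g_{k-1}$, then it contains every $f\in P$ that involves only derivatives lower than $\ell_k$.
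\end{enumerate}
\end{proposition}
\begin{proof}
Call a derivative \defi{principal} if it is the leader of some $g\in P$ with $s_g\notin P$, and \defi{parametric} otherwise. Then
\begin{equation}\label{E:independent}
\text{no nonzero polynomial in the parametric derivatives lies in }P.
\end{equation}
Indeed, such a polynomial of least total degree would be nonconstant and have its separant outside $P$, so its leader would be principal.

By \eqref{E:independent} and $\dim^{\partial}(P)=0$, every variable has a principal derivative.
Take the lowest one for each variable, list these as $\ell_1\prec\cdots\prec\ell_n$, and choose $g_i\in P$ with leader $\ell_i$ and $s_{g_i}\notin P$.
By \eqref{E:chain}, the principal derivatives are exactly the $\partial^r\ell_i$ with $r\geq0$.
So the number of parametric derivatives is the sum of the orders of the $\ell_i$.

Let $1\leq k\leq n+1$, where $\ell_{n+1}$ stands for a symbol higher than every derivative.
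Let $Q\subset P$ be a differential prime containing $g_1,\ldots,g_{k-1}$, and let $F\subset\kappa(Q)$ be the field generated over $K$ by the parametric derivatives.
We claim that every derivative $z\prec\ell_k$ is algebraic over $F$ in $\kappa(Q)$.
This is clear if $z$ is parametric.
Otherwise $z=\partial^r\ell_i$ with $i<k$.
Then $\partial^rg_i\in Q$ is a polynomial equation for $z$ whose coefficients involve only lower derivatives.
The equation is nontrivial over $\kappa(Q)$, because its derivative with respect to $z$ is $s_{g_i}\notin Q$.
The claim follows by induction on $z$.

For $k=n+1$ and $Q=P$, the claim and \eqref{E:independent} say that the parametric derivatives form a transcendence basis of $\kappa(P)$. This proves (\ref{I:dim}).

For (\ref{I:low}), suppose that $f\notin Q$.
By the claim, $f$ is a nonzero element of $\kappa(Q)$ that is algebraic over $F$.
Clearing denominators in its minimal polynomial gives
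\[
h_0+h_1f+\cdots+h_mf^m\in Q,
\]
where the $h_i$ are polynomials in the parametric derivatives and $h_0\neq0$.
Since $Q\subset P$ and $f\in P$, we get $h_0\in P$, contrary to \eqref{E:independent}.
\end{proof}

By (\ref{I:dim}), the hypothesis $\dim^{\partial}(P)=0$ in Conjecture~\ref{C:jbc} is the same as $\dim(P)<\infty$.

\section{Dimension Conjecture Implies Jacobi Bound Conjecture}\label{S:main}

\begin{theorem}[The Exchange Trick]\label{T:exchange}
Let $P$ be a component of $u_1,\ldots,u_n\in R$ with $\dim^{\partial}(P)=0$.
If $\dim(P)>J(u_1,\ldots,u_n)$, then $P$ is a component of a system of $n-1$ elements of $R$.
\end{theorem}
\begin{proof}
Let $B$ be the order matrix with each $-\infty$ replaced by an integer so negative that every transversal through it is negative.
The other transversals are at most $J(u_1,\ldots,u_n)$, so $\tdet(B)<\dim(P)$.
Lemma~\ref{L:weights} gives integers $c_i,d_j$ with
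\[
\ord_{x_j}(u_i)\leq c_i+d_j,\qquad \sum_i c_i+\sum_j d_j<\dim(P).
\]
Renumber the equations so that $c_1\leq\cdots\leq c_n$, and use the weighted ranking given by $d_1,\ldots,d_n$.
Every derivative occurring in $u_i$ has weight at most $c_i$.

Take $g_1,\ldots,g_n$ and $\ell_1,\ldots,\ell_n$ from Proposition~\ref{P:equations}. By part (\ref{I:dim}),
\[
\sum_k\wt(\ell_k)=\dim(P)-\sum_j d_j>\sum_k c_k,
\]
so $\wt(\ell_k)>c_k$ for some $k$.
For this $k$, the polynomials $u_1,\ldots,u_k$ involve only derivatives lower than $\ell_k$.
Consider the $n-1$ elements
\[
g_1,\ \ldots,\ g_{k-1},\ u_{k+1},\ \ldots,\ u_n.
\]
They lie in $P$, so this system has a component $Q\subset P$.
By part (\ref{I:low}), $Q$ also contains $u_1,\ldots,u_k$.
Thus $[u_1,\ldots,u_n]\subset Q\subset P$, and $Q=P$ by the minimality of $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
A component violating the Jacobi bound has differential dimension zero, and by Theorem~\ref{T:exchange} it is a component of $n-1$ equations in $R$.
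This contradicts the Dimension Conjecture.
\end{proof}

\begin{remark}
The Dimension Conjecture for a single equation is a theorem of Ritt \cite[Chapter III]{Ritt1950}.
So the case $n=2$ of Theorem~\ref{T:main} recovers his unconditional bound in two variables \cite{Ritt1935}.
\end{remark}

\begin{remark}
The proof in \cite{DZB} uses a ``principal ideal theorem'' form of the Dimension Conjecture \cite[Conjecture 3.3]{DZB}.
This form says that imposing one equation on any differentially finitely generated domain lowers the differential dimension of each resulting component by at most one.
It implies Conjecture~\ref{C:dc}, by imposing the equations one at a time, so Theorem~\ref{T:main} covers that hypothesis too.
However, that form fails in general.
Ritt \cite[pg 133]{Ritt1950} shows that the general component of $x^5-y^5+z(xy'-yx')^2$, which has differential dimension two, meets $z=0$ only at the origin.
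Like Li's proof, ours uses only Conjecture~\ref{C:dc}.
\end{remark}

\end{document}
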